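\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\def\d{\,\mathrm{d}}

\title{Pricing Information State by State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I solve the monopoly problem of selling information about arbitrarily many states to a buyer who has two actions and a private belief. Beliefs are ordered by likelihood ratio and satisfy a local monotonicity condition, which holds for a linear payoff under any prior and a Gaussian private signal. The distribution of types needs no regularity. The optimal menu is a chain of one-sided experiments, its prices are sums of state prices, and its revenue is given by an explicit min--max formula. With $n$ states, $n$ experiments suffice, and $k$ experiments guarantee exactly the fraction $k/n$ of optimal revenue. In the Gaussian model no finite menu is optimal.

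\medskip\noindent\textit{Keywords:} information design, screening, countervailing incentives

\noindent\textit{JEL classification:} D42, D82, D83
\end{abstract}

\section{Introduction}
An investor who decides whether to fund a project has two options, but the project has many possible returns. The investor has usually done some research before he approaches a data vendor, and the vendor does not know what he found. The vendor must decide which returns her reports should flag, and what each report should cost.

\citet{BBS} formulate this as the design of a menu of experiments. They solve it for two states and two actions, and for two buyer types. With many states and many private beliefs the optimal menu has remained open. To my knowledge it was unknown even for the textbook investor, whose return and private signal are jointly normal. There are three obstacles. An experiment is an infinite-dimensional object. Both very pessimistic and very optimistic buyers have little use for information. And a more optimistic buyer need not find a given good state more likely, so preferences over experiments can fail single crossing.

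I solve the problem for two actions and ordered types, under two conditions that do not restrict the distribution of types. The seller attaches a price to a recommendation to act in each state. That price solves a one-dimensional monopoly problem for that state alone. The problems are linked only through one number, which is chosen so that the uninformative advice ``always act'' costs nothing. A pessimist buys a report that flags moderately good states and misses the best ones. An optimist buys a report that warns of moderately bad states and misses the worst ones.

The reason is that the best states are those that a more optimistic buyer finds relatively more likely. Omitting them is the cheapest way to make a pessimist's report unattractive to him. The proof turns this observation into an upper bound on revenue that uses neither first-order conditions nor ironing, and then shows that state prices attain the bound.

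In Section~\ref{sec:comp}, I use the solution to measure the value of a rich menu. The number of states determines how many experiments the seller may need, and how much she can lose by offering fewer.

\subsection*{Related literature}
With two states and two actions, \citet{BBS} show that two experiments suffice. \citet{Zhong} keeps two states and allows a rich set of actions. From these papers I take the device of dividing the types at a quantile determined by a multiplier, with one-sided experiments on each side. \citet{BCVZ} show that with three states and three actions the loss from selling only full information can grow with the number of types. \citet{KSY} characterize when a single price is optimal, and \citet{CV} compute optimal menus for finitely many types. As in these papers, payments here do not depend on the realized signal. \citet{BKP} study protocols in which they do.

The closest exact solution with many states is that of \citet{LSX}. In their main model the buyer has two actions, his type is independent of the state, and his payoff is linear in his type. They relax linearity and independence in extensions. My theorem contains their main model and the two-state, two-action model as special cases. It also covers private beliefs for which the value of acting in a given state is not monotone in the type.

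Pricing each increment separately is the demand-profile method of \citet{Wilson}. \citet{Yang21,Yang26} shows that downward incentive constraints suffice, and gives conditions under which a chain of products priced in this way is optimal for every type distribution. There, higher types value every product more, and all types have the same outside option. Both properties fail here. Each half of Lemma~\ref{lem:bound} is a version of his bound that does not need the first property. The minimization that joins the halves resembles the saddle-point treatment of type-dependent outside options in \citet{LW}; see also \citet{Jullien}.

Nested intervals appear in the persuasion problem of \citet{GS}, which has no transfers, and in the two-type sale of a good in \citet{GLS}. Lemma~\ref{lem:replace} is a Neyman--Pearson exchange of the kind used by \citet{GS}.

\medskip
Section~\ref{sec:set} describes the model and Section~\ref{sec:thm} states the solution. Section~\ref{sec:proof} gives the argument, Section~\ref{sec:comp} the comparative statics, and Section~\ref{sec:con} concludes. The remaining proofs are in the Appendix.

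\section{Setup}\label{sec:set}
\textbf{Decision problem}: A buyer (he) either acts or abstains. Abstaining pays $0$. Acting pays $v(\theta,\omega)$, where $\omega$ is the state and $\theta$ is his type. Every two-action problem can be normalized in this way.

\textbf{Private information}: The type has c.d.f.\ $H$ with compact support $\Theta\subset\mathbb R$. Atoms and gaps are allowed. Type $\theta$ believes that the state has density $f(\theta,\cdot)$ with respect to a fixed probability measure $\nu$.

\textbf{Experiments}: An experiment $E$ assigns a distribution over signals to each state. The seller (she) can supply any experiment at no cost.

\textbf{Timing}: The seller posts a menu of experiments and prices. The buyer buys at most one experiment, observes its signal, and chooses an action.

\subsection{Buyer's problem}
A strategy for using $E$ induces a probability $\sigma(\omega)$ of acting in each state. Let $U(\theta,E)$ be the maximum of $\int\sigma(\omega)v(\theta,\omega)f(\theta,\omega)\d\nu$ over these strategies. Without information the buyer obtains
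\[
O(\theta)=\max\Big\{0,\int v(\theta,\omega)f(\theta,\omega)\d\nu\Big\}.
\]

\subsection{Seller's problem}
Index buyers by a rank $s$ that is uniform on $(0,1)$. Rank $s$ has type $\vartheta(s)=\min\{\theta:H(\theta)\ge s\}$. The seller assigns an experiment $E_s$ and a measurable price $t_s$ to each rank, and maximizes $\int_0^1t_s\d s$ subject to
\begin{align}
U(\vartheta(s),E_s)-t_s&\ge U(\vartheta(s),E_{s'})-t_{s'}\quad\text{for all }s,s',\tag{IC}\\
U(\vartheta(s),E_s)-t_s&\ge O(\vartheta(s))\quad\text{for all }s.\tag{IR}
\end{align}
Two ranks of the same type may receive different items only if that type is indifferent between them. Ranks therefore just break ties.

\subsection{A quantile representation}
Fix an order of the states and replace the state by its $\nu$-quantile $q\in(0,1)$ in that order. At an atom of $\nu$, the seller draws $q$ uniformly from the corresponding interval. This does not change the set of feasible experiments. Write $\omega_q$ for the state with quantile $q$, and put
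\[
w(\theta,q)=v(\theta,\omega_q)f(\theta,\omega_q),\qquad W(\theta,c)=\int_0^cw(\theta,q)\d q .
\]
Then $O(\theta)=\max\{0,W(\theta,1)\}$. I assume that $w$ is continuous in $\theta$, measurable in $q$, and that $\sup_\theta|w(\theta,\cdot)|$ is integrable.

The \emph{cutoff experiment} $C_c$, for $c\in[0,1]$, recommends acting if $q<c$ and abstaining otherwise. A buyer who follows it obtains $W(\theta,c)$. I call $c$ \emph{useful} to $\theta$ if $W(\theta,c)\ge O(\theta)$.

Ranks and types are linked by the set
\[
\Gamma=\{(s,\theta):\theta\in\Theta,\ H(\theta-)\le s\le H(\theta)\}.
\]
It is compact and totally ordered by the coordinatewise order. It contains every $(s,\vartheta(s))$, and it has a point with first coordinate $s$ for every $s\in[0,1]$.

The model has a symmetry. Exchange the names of the two actions and reverse the orders of types and states. This replaces $w(\theta,q)$ by $-w(-\theta,1-q)$ and each rank $s$ by $1-s$, and it preserves (IC) and (IR). I call it \emph{reflection}.

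\section{Characterization of the Optimal Menu}\label{sec:thm}
\subsection{The role of rich states}
Let the state be good, great or bad, with payoffs from acting of $10$, $20$ and $-20$. There are three equally likely types:
\begin{center}
\begin{tabular}{lccc}
 & belief & belief $\times$ payoff & value of full information\\\hline
pessimist & $(.3,\,0,\,.7)$ & $(3,\,0,\,-14)$ & 3\\
moderate & $(.3,\,.2,\,.5)$ & $(3,\,4,\,-10)$ & 7\\
optimist & $(.3,\,.5,\,.2)$ & $(3,\,10,\,-4)$ & 4
\end{tabular}
\end{center}
The best flat price for full information earns $3$.

Now split the bad state into halves by a coin toss. Price a recommendation to act at $3$ in the good state, at $4$ in the great state, and at $-5$ and $-2$ in the two halves of the bad state. Each price is the value of that recommendation to one of the types, and the prices sum to zero. Adding the states in this order gives three informative experiments, which cost $3$, $7$ and $2$. The pessimist buys the first, the moderate the second and the optimist the third. Revenue is $4$, and Theorem~\ref{thm:1} shows that no menu earns more.

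\subsection{Assumptions}
The first assumption orders the states and the types.
\begin{ass}\label{ass:1}
\textup{(i)} The sign of $w(\theta,q)$, valued in $\{-1,0,1\}$, is nondecreasing in $\theta$ and nonincreasing in $q$.
\textup{(ii)} If $\theta<\theta'$ and $q<q'$, then
\[
w(\theta,q)\,w(\theta',q')\ge w(\theta',q)\,w(\theta,q').
\]
\end{ass}
Let $e(\theta)$ be the measure of $\{q:w(\theta,q)>0\}$. By (i), $e$ is nondecreasing, and $W(\theta,\cdot)$ is strictly increasing up to $e(\theta)$ and nonincreasing afterwards. Hence the cutoffs useful to $\theta$ form an interval. This interval contains $[0,e(\theta)]$ if $W(\theta,1)\le0$, and it contains $[e(\theta),1]$ if $W(\theta,1)\ge0$. Also $W(\theta,c)\ge\min\{0,W(\theta,1)\}$, so doing the opposite of the recommendations yields at most $O(\theta)$. Therefore
\begin{equation}\label{eq:value}
U(\theta,C_c)=\max\{W(\theta,c),O(\theta)\}.
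\end{equation}

The second assumption is a one-sided form of single crossing, imposed only at useful cutoffs.
\begin{ass}\label{ass:2}
Let $q\in(0,1)$ be useful to $\theta$. If $w(\theta,q)>0$, then $w(\theta',q)\le w(\theta,q)$ for all $\theta'<\theta$. If $w(\theta,q)<0$, then $w(\theta',q)\ge w(\theta,q)$ for all $\theta'>\theta$.
\end{ass}
Assumption~\ref{ass:2} holds whenever $w$ is nondecreasing in $\theta$. Reflection preserves both assumptions. Both hold in the two-state model, where $\theta$ is the probability of the good state. The next result gives the main cases with many states.

\begin{prop}\label{prop:env}
Let $\omega$ be real, and let $v=v(\omega)$ have the sign of $\omega-\omega_0$. Let $f>0$, with $f(\theta',\omega)/f(\theta,\omega)$ nondecreasing in $\omega$ for $\theta<\theta'$. List the states above $\omega_0$ in increasing order, then $\omega_0$, and then the states below $\omega_0$ in increasing order. Then Assumption~\ref{ass:1} holds. Assumption~\ref{ass:2} holds in each of these cases:
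\begin{itemize}
\item[(a)] $f(\cdot,\omega)$ is nondecreasing for $\omega>\omega_0$ and nonincreasing for $\omega<\omega_0$;
\item[(b)] $v(\omega)=\omega-\omega_0$ and $f(\theta,\omega)=e^{\theta\omega-\kappa(\theta)}$, with $\kappa$ finite on an open interval containing $\Theta$;
\item[(c)] $\omega=\theta+\varepsilon$, where $\varepsilon$ has a positive log-concave density with mode $\omega_0=0$, and $v$ is nondecreasing with $\mathbb E\,v(\varepsilon)=0$.
\end{itemize}
Both assumptions also hold if beliefs are common, $v(\theta,\omega)=\alpha(\omega)(\theta+\beta(\omega))$ with $\alpha>0$, and states are listed by decreasing $\beta$.
\end{prop}
Case (b) includes an investor with an arbitrary prior over the return who observes the return plus Gaussian noise. Case (c) includes every odd increasing payoff when the noise is symmetric. The last case is the main model of \citet{LSX}.

\subsection{Optimal menu}
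For $\lambda\in[0,1]$ define
\[
M(\lambda,q)=\max_{(s,\theta)\in\Gamma}\ (\lambda-s)\,w(\theta,q)\ \ge0,\qquad R(\lambda)=\int_0^1M(\lambda,q)\d q .
\]
The function $R$ is convex and continuous. To interpret it, suppose that the seller recommends acting in state $q$ to all ranks above $s$, and charges the marginal buyer's value $w(\theta,q)$. She earns $(1-s)w(\theta,q)$. The number $1-\lambda$ is the multiplier on the requirement that these charges sum to zero.

\begin{defi}\label{def:price}
A \emph{price system} for $\lambda$ is a nondecreasing map $q\mapsto\gamma(q)=(r(q),z(q))\in\Gamma$, with integrable state prices $p(q)=w(z(q),q)$, such that:
\begin{itemize}
\item[(P1)] $(\lambda-r(q))p(q)=M(\lambda,q)$, and $r(q)=\lambda$ whenever $M(\lambda,q)=0$;
\item[(P2)] $\int_0^1p\le0$ if $\lambda>0$, and $\int_0^1p\ge0$ if $\lambda<1$.
\end{itemize}
Its \emph{tariff} is $T(c)=\int_0^cp-\max\{0,\int_0^1p\}$. It assigns to rank $s$ the cutoff $c(s)$, defined as the measure of $\{q:\gamma(q)\le(s,\vartheta(s))\}$.
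\end{defi}
For $0<\lambda<1$ the state prices sum to zero, and the tariff is their partial sum.

\begin{thm}\label{thm:1}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, for every $H$, the maximal revenue is
\[
\min_{\lambda\in[0,1]}\ \int_0^1\max_{(s,\theta)\in\Gamma}\ (\lambda-s)\,w(\theta,q)\d q .
\]
Every minimizer $\lambda$ has a price system. The menu $\{(C_c,T(c)):T(c)\ge0\}$ is optimal, and each rank $s\ne\lambda$ buys the cutoff $c(s)$, which is nondecreasing in $s$.
\begin{itemize}
\item A rank below $\lambda$ is told to act only in states where acting is strictly better. His payment is nondecreasing in $s$.
\item A rank above $\lambda$ is told to abstain only in states where abstaining is strictly better. His payment is nonincreasing in $s$.
\end{itemize}
Under Assumption~\ref{ass:1} alone, the formula is an upper bound on revenue.
\end{thm}

In the belief environments of Proposition~\ref{prop:env}, a low rank learns whether $\omega$ lies in an interval just above $\omega_0$. A high rank learns whether it lies in an interval just below $\omega_0$. The intervals grow as the rank approaches $\lambda$, and the seller may randomize at an endpoint that is an atom. In the three-state example, $\lambda=4/9$ and $R(\lambda)=(12+4+20)/9=4$.

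\begin{eg}\label{eg:gauss}
Let $v(\omega)=\omega$. The buyer's posterior is $N(\theta,1)$, and his posterior mean $\theta$ is distributed $N(0,\tau^2)$, with density $h$. Let $\phi$ be the standard normal density. For $\theta<0$ put
\[
u(\theta)=\theta+\frac{h(\theta)}{1/2-H(\theta)} .
\]
This function increases strictly from $-\infty$ to $\infty$. Take $\lambda=1/2$. For $\omega>0$, the derivative of $\log[(1/2-H(\theta))\phi(\omega-\theta)]$ in $\theta$ is $\omega-u(\theta)$. The unique marginal type is therefore $z(\omega)=u^{-1}(\omega)$. For $\omega<0$ it is $-z(-\omega)$. By symmetry the state prices sum to zero, so this is a price system. The support of $H$ is unbounded, but Lemmas~\ref{lem:bound} and~\ref{lem:verify} below do not use compactness when $0<\lambda<1$. Hence the following menu is optimal.

A type $\theta<0$ with $u(\theta)\le0$ buys nothing. Any other type $\theta<0$ learns whether $0<\omega<u(\theta)$ and pays
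\[
\int_0^{u(\theta)}\omega\,\phi\big(\omega-u^{-1}(\omega)\big)\d\omega .
\]
Positive types receive the mirror image. No type other than $\theta=0$ learns the sign of the return for sure.
\end{eg}

\begin{eg}\label{eg:fail}
Assumption~\ref{ass:2} cannot be dropped. Take three states with payoffs $(10,10,-100)$, and two equally likely types with beliefs $(.2,.1,.7)$ and $(.1,.6,.3)$. Assumption~\ref{ass:1} holds. We have $R(1)=5$ and $R(\lambda)\ge2\lambda+6(\lambda-\frac12)+30(1-\lambda)\ge5$. The types value full information at $3$ and $7$. A revenue of $5$ would require selling the first type an experiment that separates the bad state from the others, at price $3$. The second type would then buy it instead of paying $7$. So the bound is not attained.
\end{eg}

\section{Proof Methodology}\label{sec:proof}
I first bound the revenue of every mechanism by $R(\lambda)$ for every $\lambda$. I then show that a price system earns $R(\lambda)$.

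\subsection{An upper bound}
Among the decision rules with a given value to one type, a cutoff rule is worth least to all higher types.
\begin{lem}\label{lem:replace}
Let Assumption~\ref{ass:1} hold. Let $\sigma:(0,1)\to[0,1]$ satisfy $y=\int\sigma(q)w(\theta,q)\d q>0$. There is $c\in(0,e(\theta)]$ with $W(\theta,c)=y$ and
\[
W(\theta',c)\le\int\sigma(q)w(\theta',q)\d q\quad\text{for all }\theta'\ge\theta .
\]
\end{lem}
This replacement may attract lower types, so it need not preserve (IC). For an upper bound, that does not matter. Below rank $\lambda$, I keep only buyers who pay more than those before them. Each increase in the price is paid for a new interval of states, and so it can be charged to those states. Reflection handles the ranks above $\lambda$, and no state is charged on both sides.
\begin{lem}\label{lem:bound}
Under Assumption~\ref{ass:1}, every mechanism satisfying \textup{(IC)} and \textup{(IR)} earns at most $R(\lambda)$, for every $\lambda\in[0,1]$.
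\end{lem}

\subsection{Attaining the bound}
Assumption~\ref{ass:1} makes the marginal buyer increase with the state, whatever the shape of $H$. This is why no ironing is needed. The first-order condition for $\lambda$ then gives (P2).
\begin{lem}\label{lem:exist}
Under Assumption~\ref{ass:1}, every minimizer of $R$ has a price system. If $(0,1)$ is a union of $n$ intervals on each of which $w$ does not depend on $q$, then $\gamma$ can be chosen constant on each of at most $n+1$ intervals.
\end{lem}
It remains to check all the incentive constraints, including deviations in which the buyer disobeys a recommendation.
\begin{lem}\label{lem:verify}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and take a price system for $\lambda$. For each $s\neq\lambda$, the item with cutoff $c(s)$ has a nonnegative price, satisfies \textup{(IR)}, and is optimal for rank $s$ in the menu of Theorem~\ref{thm:1}. The menu earns $R(\lambda)$.
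\end{lem}
\begin{proof}
Write $\theta=\vartheta(s)$ and $c=c(s)$. I use only that $(s,\theta)\in\Gamma$, that $\gamma(q)\le(s,\theta)$ for $q<c$, and that $\gamma(q)\ge(s,\theta)$ for $q>c$. Reflection, with $\lambda$ replaced by $1-\lambda$, preserves these facts, (P1), (P2) and the price of each experiment. So I may assume $s<\lambda$. Then (P2) gives $T(0)=0$ and $T(1)\le0$. Put $g(x)=W(\theta,x)-T(x)$, whose density is $w(\theta,q)-p(q)$. There are three kinds of states.

\textbf{Case 1: $q<c$.} Here $r(q)\le s<\lambda$, so $p(q)>0$ by (P1). Since $z(q)\le\theta$, Assumption~\ref{ass:1}(i) gives $w(\theta,q)>0$. Thus $T(c)\ge0$ and $c\le e(\theta)$. If $q$ is useful to $\theta$, Assumption~\ref{ass:2} gives $w(\theta,q)\ge p(q)$.

\textbf{Case 2: $q>c$ and $p(q)\ge0$.} Since $r(q)\ge s$,
\[
(\lambda-s)w(\theta,q)\le M(\lambda,q)=(\lambda-r(q))p(q)\le(\lambda-s)p(q).
\]
Hence $w(\theta,q)\le p(q)$.

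\textbf{Case 3: $q>c$ and $p(q)<0$.} Since $z(q)\ge\theta$, Assumption~\ref{ass:1}(i) gives $w(\theta,q)<0$, so $q\ge e(\theta)$. If $q$ is useful to $\theta$, Assumption~\ref{ass:2} gives $w(\theta,q)\le p(q)$.

I next show that $g(c)\ge O(\theta)$. If $W(\theta,1)\le0$, all cutoffs in $[0,c]$ are useful. Case 1 then gives $g(c)\ge g(0)=0=O(\theta)$. If $W(\theta,1)>0$, every $q$ in Case 3 is useful. Then $g$ is nonincreasing on $[c,1]$, and $g(c)\ge g(1)\ge W(\theta,1)=O(\theta)$. This proves (IR). Because $T(c)\ge0$, it also shows that $c$ is useful.

The useful cutoffs thus form an interval containing $c$. By Cases 1--3, $c$ maximizes $g$ on this interval. By \eqref{eq:value}, an item $x$ of the menu yields $g(x)$ if $x$ is useful, and at most $O(\theta)$ otherwise. This proves (IC). The single rank $\lambda$, which has probability zero, takes a best item. One exists because the menu is compact, and it satisfies (IR) because the menu has a free item.

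Finally, for almost every pair $(s,q)$, we have $q<c(s)$ if and only if $r(q)<s$. By Fubini's theorem and (P1),
\[
\int_0^1T(c(s))\d s=\int_0^1(1-r)p-\max\Big\{0,\int_0^1p\Big\}
=R(\lambda)+(1-\lambda)\int_0^1p-\max\Big\{0,\int_0^1p\Big\}.
\]
The last two terms sum to zero by (P2).
\end{proof}
Lemmas~\ref{lem:bound}--\ref{lem:verify} prove Theorem~\ref{thm:1}. The two listed properties are Case 1 and its reflection.

\section{Comparative Statics}\label{sec:comp}
I first vary the number of states.
\begin{prop}\label{prop:size}
Suppose that there are $n\ge2$ states and that Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Some optimal menu has at most $n$ experiments with positive prices. For $1\le k\le n$, some menu of $k$ experiments earns at least $k/n$ of the optimal revenue. For $k=1$, full information at a flat price does so. No larger fraction can be guaranteed, even when types differ only in their beliefs.
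\end{prop}
For $n=2$ this recovers the two-experiment bound of \citet{BBS}. The bound does not depend on the number of types.

I next return to Example~\ref{eg:gauss}. There $\tau^2$ is the signal-to-noise ratio of the buyer's private signal, with the state measured in posterior standard deviations.
\begin{prop}\label{prop:gauss}
In Example~\ref{eg:gauss}, no finite menu is optimal. When $\tau$ increases, every type $\theta\neq0$ receives a weakly more valuable experiment and a weakly larger surplus.
\end{prop}
\citet{Zhong} obtains a continuum of experiments, and a similar effect of more dispersed beliefs, from two states and many actions. Proposition~\ref{prop:gauss} shows that two actions are enough when the state is rich.

\section{Conclusion}\label{sec:con}
For a buyer with two actions and an ordered private type, I have reduced the design of a menu of experiments to one monopoly problem per state and the choice of one number. The reduction holds for every distribution of types. It gives the optimal menu for the Gaussian investor and the exact worst-case value of small menus.

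The result has three limits. It does not cover more than two actions, or types that cannot be ordered. It takes payments to be independent of the signal. And when Assumption~\ref{ass:2} fails, as it can for asymmetric nonlinear payoffs, the formula is in general only an upper bound.

\appendix
\section{Proofs for Section~\ref{sec:proof}}
\subsection{Proof of Lemma~\ref{lem:replace}}
Since $0<y\le W(\theta,e(\theta))$, there is $c\in(0,e(\theta)]$ with $W(\theta,c)=y$. Define
\[
A(\theta')=\int_0^c(1-\sigma(q))w(\theta',q)\d q,\qquad B(\theta')=\int_c^1\sigma(q)w(\theta',q)\d q .
\]
Then $\int\sigma(q)w(\theta',q)\d q-W(\theta',c)=B(\theta')-A(\theta')$. In particular $B(\theta)=A(\theta)\ge0$.

Fix $\theta'>\theta$. Multiply the inequality in Assumption~\ref{ass:1}(ii) by $\sigma(q')$ and integrate over $q'>c$. This gives
\begin{equation}\label{eq:np}
w(\theta,q)B(\theta')\ge w(\theta',q)B(\theta)\qquad\text{for all }q<c .
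\end{equation}
Suppose $B(\theta)>0$. Multiply \eqref{eq:np} by $1-\sigma(q)$ and integrate to get $A(\theta)B(\theta')\ge A(\theta')B(\theta)$. Hence $B(\theta')\ge A(\theta')$.

Suppose $B(\theta)=0$. Since $w(\theta,\cdot)>0$ on $(0,c)$, inequality \eqref{eq:np} gives $B(\theta')\ge0$. Also $A(\theta)=0$ forces $\sigma=1$ almost everywhere on $(0,c)$, so $A(\theta')=0$. Again $B(\theta')\ge A(\theta')$.\qed

\subsection{Proof of Lemma~\ref{lem:bound}}
Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. With the supremum of the empty set equal to zero, define
\[
M_-(q)=\sup_{s<\lambda}(\lambda-s)w(\vartheta(s),q)^+,\qquad M_+(q)=\sup_{s>\lambda}(s-\lambda)w(\vartheta(s),q)^- .
\]
By Assumption~\ref{ass:1}(i), at most one of them is positive. Hence $M_-(q)+M_+(q)\le M(\lambda,q)$. I show that $\int_0^\lambda t_s\d s\le\int M_-$. The argument uses only that $\vartheta$ is nondecreasing, so reflection gives $\int_\lambda^1t_s\d s\le\int M_+$, and the lemma follows.

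\textbf{Step 1: buyers with increasing payments.} Take ranks $s_1<\dots<s_N<\lambda$ whose payments satisfy $0<t_1<\dots<t_N$. Let $\theta_j=\vartheta(s_j)$. Let $\sigma_j$ be the probability of acting when rank $s_j$ uses his own experiment optimally. By (IR), $\int\sigma_j(q)w(\theta_j,q)\d q\ge t_j>0$. Let $c_j$ be the cutoff that Lemma~\ref{lem:replace} gives for $\sigma_j$ and $\theta_j$. Set $c_0=t_0=0$.

For $j\ge2$, rank $s_j$ can buy the experiment of rank $s_{j-1}$ and copy his strategy. By (IC) and Lemma~\ref{lem:replace},
\[
W(\theta_j,c_j)-t_j\ge W(\theta_j,c_{j-1})-t_{j-1}.
\]
For $j=1$ the same inequality follows from (IR). Thus
\[
0<t_j-t_{j-1}\le W(\theta_j,c_j)-W(\theta_j,c_{j-1}).
\]
Both cutoffs are at most $e(\theta_j)$, because $e$ is nondecreasing. Since $W(\theta_j,\cdot)$ is increasing on $[0,e(\theta_j)]$, we get $c_j>c_{j-1}$. The intervals $(c_{j-1},c_j)$ are therefore disjoint, and
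\begin{equation}\label{eq:record}
\sum_{j=1}^N(\lambda-s_j)(t_j-t_{j-1})\le\int_0^1\max_j\,(\lambda-s_j)w(\theta_j,q)^+\d q\le\int_0^1M_-(q)\d q .
\end{equation}

\textbf{Step 2: all buyers.} For a finite set $S\subset(0,\lambda)$, let
\[
t^S(s)=\max\big(\{0\}\cup\{t_r:r\in S,\ r\le s\}\big).
\]
The ranks at which $t^S$ jumps form a sequence as in Step 1, and $\int_0^\lambda t^S$ is the left side of \eqref{eq:record} for that sequence.

For each rational $\rho>0$, choose a countable subset of $\{s<\lambda:t_s>\rho\}$ such that every member of the set is at least as large as some chosen member. Let finite sets $S_1\subset S_2\subset\cdots$ exhaust the union of these subsets. Then $t^{S_m}(s)$ increases to a limit that is at least $t_s^+$, for every $s<\lambda$. Monotone convergence gives $\int_0^\lambda t_s\d s\le\int M_-$.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}
Fix a minimizer $\lambda$, and write $F(\gamma,q)=(\lambda-s)w(\theta,q)$ for $\gamma=(s,\theta)\in\Gamma$. If $M(\lambda,q)>0$, let $G(q)$ be the set of maximizers of $F(\cdot,q)$. Otherwise let $G(q)$ be the set of points of $\Gamma$ with $s=\lambda$. The set $G(q)$ is nonempty and compact. Let $\gamma^{L}(q)$ and $\gamma^{U}(q)$ be its least and greatest elements, and let $p^{L}(q)$ and $p^{U}(q)$ be the corresponding values of $w$. Both selections satisfy (P1).

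\textbf{Step 1: both selections are nondecreasing.} Let $Q_-$ be the set of states $q$ for which $F(\cdot,q)$ is positive at some point with $s<\lambda$. Define $Q_+$ in the same way with $s>\lambda$. By Assumption~\ref{ass:1}(i), these sets are disjoint, $Q_-$ is an initial segment of $(0,1)$, and $Q_+$ is a final segment. The points of $G(q)$ have $s<\lambda$ on $Q_-$ and $s>\lambda$ on $Q_+$. In between they have $s=\lambda$, and $G$ is constant. By reflection it suffices to consider $q<q'$ in $Q_-$.

Suppose that $\gamma\in G(q)$, $\gamma'\in G(q')$ and $\gamma'\le\gamma$. Assumption~\ref{ass:1}(ii) gives
\[
F(\gamma',q)\,F(\gamma,q')\ge F(\gamma,q)\,F(\gamma',q')=M(\lambda,q)\,M(\lambda,q')>0 .
\]
Both factors on the left are positive by Assumption~\ref{ass:1}(i), and each is at most the corresponding maximum. Hence $\gamma'\in G(q)$ and $\gamma\in G(q')$. It follows that $\gamma^{L}$ and $\gamma^{U}$ are nondecreasing. This is the usual argument for monotone maximizers \citep{MS}.

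\textbf{Step 2: the derivatives of $R$.} I use the following case of the theorem of \citet{Danskin}. For the maximum of a compact family of affine functions of one variable, the left and right derivatives are the least and greatest slopes among the maximizers. Here the slopes are the values $w(\theta,q)$. I claim that the least is $p^{L}(q)$ if $\lambda>0$, and that the greatest is $p^{U}(q)$ if $\lambda<1$.

If $M(\lambda,q)>0$, the maximizers lie on one side of $\lambda$ and have slopes $M(\lambda,q)/(\lambda-s)$. This is increasing in $s$, which proves the claim.

If $M(\lambda,q)=0$, every maximizer outside $G(q)$ has slope zero. Since $\Theta$ is the support of $H$, the set $G(q)$ has at most two points, and only one if $\lambda\in\{0,1\}$. If $\lambda>0$, then $\gamma^{L}(q)$ is a limit of points of $\Gamma$ with $s<\lambda$. At these points $w\le0$, so $p^{L}(q)\le0$ by continuity. Likewise $p^{U}(q)\ge0$ if $\lambda<1$. The claim follows.

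By dominated convergence, the left derivative of $R$ at $\lambda$ is $\int p^{L}$ if $\lambda>0$, and the right derivative is $\int p^{U}$ if $\lambda<1$. Because $\lambda$ is a minimizer, $\int p^{L}\le0$ in the first case and $\int p^{U}\ge0$ in the second.

\textbf{Step 3: balancing the prices.} If $\lambda=1$, take $\gamma=\gamma^{L}$. If $\lambda=0$, take $\gamma=\gamma^{U}$. Otherwise take $\gamma=\gamma^{L}$ below a point $x\in[0,1]$ and $\gamma=\gamma^{U}$ from $x$ on. This map is nondecreasing. The integral of its prices is continuous in $x$, so some $x$ makes it zero. In each case (P2) holds.

Finally, $\gamma^{L}$ and $\gamma^{U}$ are constant on any interval on which $w$ does not depend on $q$, and $x$ splits at most one such interval.\qed

\section{Proofs for Sections~\ref{sec:thm} and~\ref{sec:comp}}
\subsection{Proof of Proposition~\ref{prop:env}}
Assumption~\ref{ass:1}(i) holds by the choice of order. For (ii), take $q<q'$. If either state has payoff zero, both sides vanish. If the payoffs have the same sign, then $\omega_q\le\omega_{q'}$, and the inequality is the likelihood ratio order. If they have opposite signs, then $\omega_q>\omega_{q'}$. This reverses the inequality between the densities, and the negative product of the payoffs reverses it again.

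In case (a), $w$ is nondecreasing in $\theta$. In cases (b) and (c), reflection preserves the hypotheses, so it suffices to check the first half of Assumption~\ref{ass:2}. Let $x_\theta=\mathbb E_\theta\,\omega$ in case (b) and $x_\theta=\theta$ in case (c). In both cases
\[
f(\theta',\omega)\le f(\theta,\omega)\qquad\text{whenever }\theta'<\theta\text{ and }\omega\ge x_\theta .
\]
In (b) this holds because $\partial_\theta\log f=\omega-x_\theta$ and $x_\theta$ is nondecreasing. In (c) it holds because the density of $\varepsilon$ is nonincreasing on $[0,\infty)$.

It remains to show that $q$ is not useful to $\theta$ when $\omega_0<\omega_q<x_\theta$. For such $q$,
\[
W(\theta,1)-W(\theta,q)\ge\mathbb E_\theta[v;\ \omega_q<\omega\le x_\theta]+\mathbb E_\theta[v;\ \omega>x_\theta]-\mathbb E_\theta[v^-].
\]
The first term is nonnegative. In (b) we have $v(\omega)>\omega-x_\theta$, and $\omega>x_\theta$ has positive probability. So the last two terms sum to strictly more than $\mathbb E_\theta(\omega-x_\theta)^+-\mathbb E_\theta(\omega-x_\theta)^-=0$. In (c) we have $\theta>0$, so $v(\theta+\varepsilon)\ge v(\varepsilon)$. The last two terms then sum to at least $\mathbb E\,v(\varepsilon)=0$, and the first term is strictly positive. In both cases $W(\theta,q)<W(\theta,1)\le O(\theta)$.

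In the last environment take $\nu$ to be the common belief. Then $w$ is increasing in $\theta$, and Assumption~\ref{ass:1}(i) holds by the choice of order. The difference between the two sides of (ii) is $\alpha(\omega_q)\alpha(\omega_{q'})(\theta'-\theta)(\beta(\omega_q)-\beta(\omega_{q'}))\ge0$.\qed

\subsection{Proof of Proposition~\ref{prop:size}}
By Lemma~\ref{lem:exist}, $\gamma$ can be chosen with at most $n$ jumps. Each assigned cutoff is a jump point, $0$ or $1$. Since $T(0)\le0$ and $T(1)\le0$, at most $n$ assigned experiments have positive prices. Keep the $k$ that bring in the most revenue. Their buyers still choose them, so at least $k/n$ of the revenue remains. If $k=1$, replacing the remaining experiment by full information loses no buyer.

For tightness, let $K\ge2$, $\delta=1/(2n)$ and $B=4K^n$. There are good states $j=1,\dots,n-1$ with payoffs $K^j/\delta$, and one bad state with payoff $-B$. Type $i\le n-1$ puts probability $\delta$ on each good state $j\le i$, and the rest on the bad state. Type $n$ puts probability $1/B$ on the bad state and divides the rest equally among the good states. These beliefs are ordered by likelihood ratio, with the bad state lowest. With the states listed as $1,\dots,n-1$, bad, Assumption~\ref{ass:1} holds and $w$ is nondecreasing in the type. Give type $i\le n-1$ the weight $K^{-i}$ and type $n$ the weight $1$. I leave the weights unnormalized.

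Type $i\le n-1$ values full information at $G_i=K+\dots+K^i$, and type $n$ values it at $1$. Offer type $i\le n-1$ the experiment that reveals whether the state is in $\{1,\dots,i\}$, at price $G_i$. Offer type $n$ the experiment that recommends acting in every good state, and with probability $1/K$ in the bad state, at price $1-1/K$. Each type is exactly willing to pay for his own item. No type gains by switching:
\begin{itemize}
\item type $i'\le n-1$ values the item of type $i\le n-1$ at $G_{\min\{i,i'\}}\le G_i$;
\item he values the item of type $n$ at zero, because $G_{i'}\le2K^{n-1}=B/(2K)$ and he gives the bad state probability at least $1/2$;
\item type $n$ values every experiment at no more than $1<G_1$.
\end{itemize}
The menu earns at least $n-1/K$.

An item of any menu is bought only by types whose value of full information is at least its price. Since $G_i\le K^i/(1-1/K)$ and $\sum_{j\ge i}K^{-j}=K^{-i}/(1-1/K)$, one item earns at most $(1-1/K)^{-2}$. So $k$ items earn at most $k(1-1/K)^{-2}$. Let $K\to\infty$.\qed

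\subsection{Proof of Proposition~\ref{prop:gauss}}
If a menu has $k$ items, the sequences in \eqref{eq:record} have at most $k$ terms. By the proof of Lemma~\ref{lem:bound}, the revenue from the ranks below $1/2$ is then at most the supremum of
\[
\int_0^\infty\max_j\,(1/2-s_j)\,\omega\,\phi(\omega-\vartheta(s_j))\d\omega
\]
over $(s_1,\dots,s_k)\in[0,1/2]^k$. A term with $s_j=0$ is read as zero. The integrand is at most $\omega\phi(\omega)/2$, so the integral is continuous and the supremum is attained. Each $s_j$ is the optimal marginal rank for at most one $\omega$. The supremum is therefore strictly less than $\int M_-$. The ranks above $1/2$ pay at most $\int M_+$, so the menu earns strictly less than $R(1/2)$.

For the second claim, take $\theta<0$ by symmetry, and put $x=|\theta|/\tau$. Then
\[
u(\theta)=\theta+\frac1{|\theta|}\left(\int_0^1e^{x^2(1-y^2)/2}\d y\right)^{-1},
\]
which is increasing in $\tau$. So the interval of states flagged for type $\theta$ grows, and with it the value of his experiment. Each marginal type $z(\omega)=u^{-1}(\omega)$ falls. His surplus is
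\[
\int_0^{u(\theta)^+}\omega\,\big[\phi(\omega-\theta)-\phi(\omega-z(\omega))\big]\d\omega .
\]
On this range $z(\omega)\le\theta<0<\omega$. The integrand is therefore nonnegative, and it rises when $z(\omega)$ falls.\qed

\begin{thebibliography}{99}
\bibitem[Babaioff et~al.(2012)]{BKP} Babaioff, M., Kleinberg, R., \& Paes Leme, R. (2012). Optimal mechanisms for selling information. \emph{Proceedings of the 13th ACM Conference on Electronic Commerce}.
\bibitem[Bergemann et~al.(2018)]{BBS} Bergemann, D., Bonatti, A., \& Smolin, A. (2018). The design and price of information. \emph{American Economic Review}, 108(1), 1--48.
\bibitem[Bergemann et~al.(2022)]{BCVZ} Bergemann, D., Cai, Y., Velegkas, G., \& Zhao, M. (2022). Is selling complete information (approximately) optimal? arXiv:2202.09013.
\bibitem[Cai \& Velegkas(2021)]{CV} Cai, Y., \& Velegkas, G. (2021). How to sell information optimally: An algorithmic study. \emph{Innovations in Theoretical Computer Science}.
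\bibitem[Danskin(1966)]{Danskin} Danskin, J.~M. (1966). The theory of max-min, with applications. \emph{SIAM Journal on Applied Mathematics}, 14(4), 641--664.
\bibitem[Guo et~al.(2025)]{GLS} Guo, Y., Li, H., \& Shi, X. (2025). Optimal discriminatory disclosure. \emph{Journal of Economic Theory}, article 105972.
\bibitem[Guo \& Shmaya(2019)]{GS} Guo, Y., \& Shmaya, E. (2019). The interval structure of optimal disclosure. \emph{Econometrica}, 87(2), 653--675.
\bibitem[Jullien(2000)]{Jullien} Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory}, 93(1), 1--47.
\bibitem[Kuwahara et~al.(2026)]{KSY} Kuwahara, K., Shimizu, K., \& Yago, A. (2026). When is posted pricing optimal for selling information? arXiv:2612.03040.
\bibitem[Liu et~al.(2021)]{LSX} Liu, S., Shen, W., \& Xu, H. (2021). Optimal pricing of information. arXiv:2102.13289.
\bibitem[Loertscher \& Wasser(2019)]{LW} Loertscher, S., \& Wasser, C. (2019). Optimal structure and dissolution of partnerships. \emph{Theoretical Economics}, 14(3), 1063--1114.
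\bibitem[Milgrom \& Shannon(1994)]{MS} Milgrom, P., \& Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica}, 62(1), 157--180.
\bibitem[Wilson(1993)]{Wilson} Wilson, R. (1993). \emph{Nonlinear Pricing}. Oxford University Press.
\bibitem[Yang(2021)]{Yang21} Yang, F. (2021). Costly multidimensional screening. arXiv:2109.00487.
\bibitem[Yang(2026)]{Yang26} Yang, F. (2026). Screening frontiers. arXiv:2602.20087.
\bibitem[Zhong(2018)]{Zhong} Zhong, W. (2018). Selling information. arXiv:1809.06770.
\end{thebibliography}
\end{document}
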